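\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\knum}{\kappa_{\equiv}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sesh}{sesh}
\DeclareMathOperator{\Sym}{Sym}
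\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Schnell's conjecture for generalized pairs]{Schnell's conjecture on algebraic fiber spaces for generalized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be an algebraic fiber space between smooth projective varieties, let $H$ be ample on $Y$, and let $L$ be the adjoint divisor of a generalized log canonical pair on $X$. We show that if $m_0L-f^*H$ is pseudo-effective, then $mL-f^*H$ is numerically equivalent to an effective divisor for all $m>m_0$, and the largest Iitaka dimension in the numerical class of $L$ is additive. Nothing is assumed about the base or the fiber. For $L=K_X$ this is Schnell's conjecture, now known through abundance. In our generality abundance fails, even up to numerical equivalence, and the class of $L$ on the fiber need not be rigid.
\end{abstract}

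\maketitle

\section{Introduction}

Let $f\colon X\to Y$ be an algebraic fiber space between smooth complex projective varieties, with very general fiber $F$, and let $H$ be an ample divisor on $Y$. To compare the non-vanishing conjecture with a conjecture of Campana and Peternell \cite{CPe}, Schnell \cite{Sch} proposed the following statement.

\begin{conj}[Schnell]\label{conj}
If $\kappa(F)\ge 0$ and $m_0K_X-f^*H$ is pseudo-effective for some $m_0>0$, then $\kappa(X)=\kappa(F)+\dim Y$.
\end{conj}

He proved it when $K_Y$ is pseudo-effective. In the essential case $\kappa(F)=0$, Kim \cite[Theorem 1.3]{Kim} proved it under either of two hypotheses. One is that $K_Y+(1-\epsilon)B_Y$ is pseudo-effective for some $\epsilon>0$, where $B_Y$ is the discriminant in the canonical bundle formula. The other is that the class of $K_F$ is \emph{rigid}, meaning that it contains a single closed positive current. The whole conjecture has since been obtained in \cite{OA2}, following the proof of abundance and of the existence of good minimal models \cite{OA1,HJL}. An analytic proof is also proposed in \cite{Zou}.

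We show here that Schnell's statement survives for a much larger class of divisors, for which both abundance and rigidity fail.

\subsection{Adjoint divisors}
We use generalized pairs \cite{BZ} with rational coefficients. Let $X$ be normal and projective, let $\Delta\ge0$, and let $M$ be the push-forward of a nef $\QQ$-divisor $M'$ on a log resolution $\pi\colon X'\to X$. We call a $\QQ$-Cartier divisor
$$L=K_X+\Delta+M$$
an \emph{adjoint divisor} if the pair is generalized log canonical. This means that $\pi^*L=K_{X'}+\Delta'+M'$ with all coefficients of $\Delta'$ at most $1$. For instance, on a smooth variety $L$ is adjoint as soon as $L-K_X$ is nef.

A divisor is \emph{num-effective} if it is numerically equivalent to an effective $\QQ$-divisor. We put
$$\knum(L)=\max\{\kappa(L') : L'\equiv L\}.$$
By \cite{CPe,CKP}, $\knum(K_X)=\kappa(X)$. For other adjoint divisors, it is $\knum$ that has to be used.

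\begin{exam}\label{exam}
Let $\eta$ be a non-torsion line bundle of degree zero on an elliptic curve $C$. Consider
$$X=\PP\big(\cO\oplus(\eta\boxtimes\cO(1))\big)\longrightarrow C\times\PP^1,$$
with tautological divisor $L$ and projection $f\colon X\to\PP^1$. Let $H$ be a point. Then $L$ and $L-K_X\equiv 3L+f^*H$ are nef, so $L$ is adjoint. Also $L-f^*H$ is num-effective. However, $H^0(kL)=\bigoplus_{j=0}^kH^0(\eta^j\boxtimes\cO(j))$ is one-dimensional, so $\kappa(L)=\kappa(L|_F)=0$.

On the fiber, $L|_F$ has numerical dimension one and $\knum(L|_F)=0$. Its class contains two disjoint curves. Thus it is neither numerically abundant nor rigid.
\end{exam}

\subsection{Main results}

\begin{theo}\label{main}
Let $f\colon X\to Y$, $F$ and $H$ be as above. Let $L$ be an adjoint divisor on $X$ such that $m_0L-f^*H$ is pseudo-effective for some $m_0>0$.
\begin{enumerate}
\item The divisor $mL-f^*H$ is num-effective for every rational $m>m_0$.
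\item We have $\knum(L|_F)\geq0$ and $\knum(L)=\knum(L|_F)+\dim Y$.
\item Suppose that every effective $\QQ$-divisor numerically equivalent to $L|_F$ is $\QQ$-linearly equivalent to it, as happens when $H^1(F,\cO_F)=0$. Then $\kappa(mL-f^*H)\ge0$ for rational $m>m_0$, and $\kappa(L)=\kappa(L|_F)+\dim Y$.
\end{enumerate}
\end{theo}

Example \ref{exam} shows that the extra hypothesis in (3) cannot be dropped.

We write $D\preceq D'$ if $D'-D$ is pseudo-effective. For pseudo-effective divisors, we write $D\asymp D'$ if each is $\preceq$ a positive multiple of the other. Theorem \ref{main} follows from a statement about the pseudo-effective cone, in which the divisor $D$ need be neither nef nor adjoint.

\begin{theo}\label{cone}
Let $N$ be a nef adjoint divisor on $X_0$, and let $\pi\colon X\to X_0$ be a resolution. Every $\QQ$-divisor $D$ on $X$ with $D\asymp\pi^*N$ is num-effective.
\end{theo}

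We also obtain the Campana--Peternell inequality for adjoint divisors.

\begin{coro}\label{CP}
Let $L$ be an adjoint divisor on a smooth projective variety. If $D$ is effective and $m_0L-D$ is pseudo-effective for some $m_0>0$, then $\knum(L)\ge\kappa(D)$.
\end{coro}

For example, suppose that $X$ is rationally connected and $-K_X$ is nef. Then $\kappa(-K_X)\ge\kappa(D)$ whenever $0\le D\preceq -m_0K_X$.

\subsection{Comparison with known results}
For $L=K_X$, Theorem \ref{main}(2) gives Conjecture \ref{conj}. It therefore contains \cite[Theorem 1.3]{Kim} and the additivity theorem of \cite{OA2}. In part (3), Kim's uniqueness of a positive current is replaced by a condition on effective divisors only. When $Y$ is a point, part (1) is the numerical non-vanishing statement of Han and Liu \cite{HL} on smooth varieties; our interest is in the case $\dim Y>0$.

Nef adjoint divisors are numerically semiample when $(X,\Delta)$ is klt, $M$ is nef and $K_X+\Delta$ is pseudo-effective \cite{OA4}. Our statements follow quickly from such a result when it applies. Example \ref{exam} shows that this route is not available in general.

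We use the existence of minimal models, which rests on the recent preprints \cite{OA1,OA3,HJL}. In particular, we do not claim an independent proof of the case $L=K_X$.

Several ideas are borrowed. The comparison of jets on a $\PP^1$-bundle over the square of a variety, and the finiteness argument for covers, come from the non-vanishing theorem in \cite{OA1}. The Wronskian form of that comparison is due to Cao--P\u{a}un \cite{CaP} and Hu--Ji--Liu \cite{HJL}, and Lemma \ref{diag} is a logarithmic variant of it. Differentiation along chains goes back to \cite{EKL,HK}. We descend currents to the base in the spirit of \cite{Kim}. What we add is the choice of subvarieties of minimal ratio, an estimate that is uniform up to the boundary of a face of the pseudo-effective cone, and the treatment of the algebraic groups behind Example \ref{exam}.

\section{The proof}

\subsection{Strategy of the proof}
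We show that the extremal pseudo-effective classes below $N$ are limits of effective classes below $N$. We first pick a covering family of subvarieties $G$ that minimizes $\nu(N|_G)/\dim G$. The key step, Proposition \ref{key}, says that a class which is non-zero on $G$ dominates a prime divisor. An extremal class is therefore either effective or trivial on $G$. In the second case it descends to the quotient by the family. That quotient carries a new nef adjoint divisor, and we conclude by induction. The proof of Proposition \ref{key} is postponed to \S\ref{jets}.

\subsection{Conventions and standard facts}
Varieties are complex and projective, except for algebraic groups. Divisors have rational coefficients unless stated otherwise. A \emph{model} of $V$ is a smooth variety with a birational morphism to $V$, and the \emph{trace} of a divisor is its push-forward. We often omit pull-backs, and we compare divisors on a common model. The numerical dimension of a nef divisor is denoted by $\nu$.

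A \emph{covering subvariety} of $V$ is a very general member of an irreducible family of positive-dimensional subvarieties covering $V$. We allow $V$ itself. Any positive-dimensional subvariety through a very general point deforms to a covering one with the same intersection numbers.

For big $D$ on an $n$-fold, the \emph{width} $w(D)$ is the supremum of the multiplicities, at a very general point, of effective divisors numerically equivalent to $D$. It is homogeneous and monotone for $\preceq$. For nef and big $P$, let $\sesh(P)$ be the Seshadri constant at a very general point. Counting jets, and intersecting on the blow-up of the point, gives
\begin{equation}\label{width}
\vol(D)\le w(D)^n,\qquad w(P)\le P^n/\sesh(P)^{n-1}.
\end{equation}

We use the following results, where $n=\dim V$.
\begin{enumerate}
\item[(F1)] (Negativity lemma.) Let $\pi\colon V'\to V$ be birational with $V$ normal. If $Q$ is nef, $E$ is exceptional and $Q\preceq\pi^*B+E$, then $Q\preceq\pi^*B$.
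\item[(F2)] (Siu's inequality, \cite[2.2.15]{Laz}.) If $P,Q$ are nef and $P$ is big, then $Q\preceq n\frac{Q\cdot P^{n-1}}{P^n}P$. Taking $P=N+tA$ with $A$ ample and $t\to0$, we see that nef divisors $N,N'$ satisfy $N'\preceq CN$ for some $C$ if and only if $\nu(N+N')=\nu(N)$.
\item[(F3)] (\cite[Theorem 3.1]{EKL}.) If $P$ is nef and big, then $n\sesh(P)\ge\inf_\Gamma(P^{\dim\Gamma}\cdot\Gamma)^{1/\dim\Gamma}$, where $\Gamma$ runs over the covering subvarieties.
\item[(F4)] (\cite[Theorem 1.3]{CPa}.) Let $(V,\Sigma)$ be log smooth with $\Sigma$ reduced, let $P$ be nef, and let $K_V+\Sigma+P$ be pseudo-effective. Then $c_1(\cF)\preceq K_V+\Sigma+P$ for every subsheaf $\cF\subset\Omega^1_V(\log\Sigma)$.
\item[(F5)] (\cite{PT}.) Let $V\to Z$ be a fiber space of smooth varieties, $(V,\Delta)$ log smooth and lc, and $P$ nef. If $K_V+\Delta+P$ is pseudo-effective on the very general fiber, then $K_{V/Z}+\Delta+P$ is pseudo-effective.
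\item[(F6)] (\cite{BDPP} and bend-and-break \cite{MM}.) If $V$ is smooth and $N$ is a nef Cartier divisor that is positive on all covering curves, then $K_V+2nN$ is pseudo-effective.
\item[(F7)] (Subadjunction, \cite[Theorem 1.2]{FH}.) Let $\Gamma^\nu$ be the normalization of an lc center of $(V,\Theta)$, where $\Theta\ge0$. Then $(K_V+\Theta)|_{\Gamma^\nu}-K_{\Gamma^\nu}$ is $\RR$-linearly equivalent to an effective divisor plus the trace of a nef divisor.
\item[(F8)] (Minimal models: \cite[Theorem 1.1]{HJL} combined with \cite{TX}; see also \cite{OA3}.) If $L$ is a pseudo-effective adjoint divisor, then on some model $L=N+E$. Here $N$ is the pull-back of a nef adjoint divisor on a birational variety $V_0$, and $E\ge0$ is exceptional over $V_0$. The same holds relative to a base.
\end{enumerate}
To deduce (F4) and (F5) from the cited statements, perturb $P$ to an ample divisor and absorb it in the boundary.

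\subsection{Wronskians along the fibers}

\begin{lemm}\label{wronsk}
Let $g\colon V\to Z$ be a fiber space with $V$ normal, $Z$ smooth, and very general fiber $G$. There is a very ample divisor $A_0$ on $V$ with the following property. Let $D$ be an integral Weil divisor, and let $\cE\subset g_*\cO_V(D)$ be locally free of rank $r$. Assume that no non-zero element of $\cE_G\subset H^0(G,D)$ vanishes to order $>m$ at a general point. Then
$$|rD+rmA_0-g^*\det\cE|$$
has a member whose multiplicity along each horizontal prime divisor $E$ is at least
$$\textstyle\sum_j\ord_{E'}(u_j)-rm,$$
for any component $E'$ of $E\cap G$ and any basis $(u_j)$ of $\cE_G$.
\end{lemm}

\begin{proof}
Choose $A_0$ and sections $\xi_1,\dots,\xi_{\dim G}$ of $T_V\otimes A_0$ that generically form a basis of the relative tangent sheaf. Work on $V_{\rm reg}$, with local trivializations of $D$ and $A_0$ and a local frame $(u_j)$ of $\cE$. For words $I_1,\dots,I_r$ in the $\xi$'s, consider $\det(\xi_{I_i}u_j)$. By assumption, one such determinant with all lengths $|I_i|\le m$ is non-zero. Pick a non-zero one of least total length $\ell\le rm$.

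A change of trivializations multiplies each row by a unit and adds rows given by shorter words. By minimality, the added rows do not contribute. The determinants thus glue to a section of $rD+\ell A_0-g^*\det\cE$. Each derivative lowers $\ord_{E'}$ by at most one, which gives the bound on the multiplicity.
\end{proof}

\begin{lemm}\label{quot}
Let $h\colon V\to Z$ be flat, with $Z$ smooth and with integral very general fiber $W$ of dimension $e\geq 1$. Let $N$ be nef and $A$ ample on $V$, and suppose that $w((N+tA)|_W)\to0$ as $t\to0$. Put
$$b=\nu(N|_W),\qquad N'=h_*(N^{b+1}A^{e-b}).$$
Then $N'$ is nef, $h^*N'\preceq CN$ for some $C$, and $\nu(N')\ge\nu(N)-b$. Moreover, $h^*D\preceq N$ implies $D\preceq C'N'$ for some $C'$.
\end{lemm}

\begin{proof}
The classes $N_i=h_*(N^iA^{e+1-i})$ are nef by flatness, and $N_0$ is ample. Put $P=N+tA$. By Riemann--Roch, the bundles $\cE_k=h_*\cO(kP)$, for large divisible $k$, satisfy
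$$\frac{c_1(\cE_k)}{k\operatorname{rk}\cE_k}\longrightarrow Q_t:=\frac{h_*(P^{e+1})}{(e+1)\,P^e\cdot W}.$$
Lemma \ref{wronsk}, applied on the normalization of $V$, gives $h^*Q_t\preceq P+w(P|_W)A_0$. In particular $Q_t$ stays bounded as $t\to0$.

Now $Q_t$ is a combination of the $N_i$ with positive coefficients of order $t^{b+1-i}$. Hence $N_i\equiv0$ for $i>b+1$, and $Q_t$ tends to a positive multiple of $N'$. This proves $h^*N'\preceq CN$. It also shows that $Q_t^z=O(t^{z-\nu(N')})$, where $z=\dim Z$.

We may assume $z>0$. The sequence $s_i=P^{e+i}\cdot h^*Q_t^{z-i}$ is log-concave, and $s_1=(e+1)s_0>0$. Therefore
$$P^{e+z}\le(e+1)^z(P^e\cdot W)\,Q_t^z.$$
Comparing orders in $t$ gives $\nu(N')\ge\nu(N)-b$. For the last claim, intersect $N-h^*D$ with $N^bA^{e-b}$ and push forward.
\end{proof}

\subsection{Subvarieties of minimal ratio}
Let $N$ and $A$ be nef Cartier divisors on $V$, with $A$ big. Put $P_t=N+tA$ for rational $0<t\le1$. The \emph{ratio} of a subvariety $\Gamma$ is
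$$\theta(\Gamma)=\nu(N|_\Gamma)/\dim\Gamma.$$
Let $\theta$ be the least ratio of a covering subvariety, and let $\beta=1-\theta$. Since intersection numbers are integers, a covering subvariety of dimension $d$ satisfies
\begin{equation}\label{int}
P_t^d\cdot\Gamma\ge t^{d(1-\theta(\Gamma))}.
\end{equation}
By (F3), $\sesh(P_t)\ge t^\beta/\dim V$, and the same bound holds on each covering subvariety $\Gamma$. Together with \eqref{width}, this gives
\begin{equation}\label{crit}
\theta(\Gamma)=\theta\quad\Longleftrightarrow\quad w(P_t|_\Gamma)=O(t^\beta).
\end{equation}

\begin{lemm}\label{rigid}
If $0<\theta<1$, then a covering family of subvarieties of ratio $\theta$ has only finitely many members through a general point.
\end{lemm}

\begin{proof}
Suppose not, and let $n$ be the dimension of the members. Take a very general point $x$ of a very general member. That member moves in a one-parameter family through $x$, sweeping out a subvariety $W$ of dimension $n+1$.

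By \eqref{crit}, a section of $kP_t|_W$ lying in $\mathfrak m_x^j$ with $j>Ckt^\beta$ vanishes on the general member of this family, hence on $W$. So $P_t^{n+1}\cdot W=O(t^{\beta(n+1)})$, and therefore $\theta(W)=\theta$. Then $\theta n$ and $\theta(n+1)$ are both integers, which is absurd.
\end{proof}

Any covering family can be cut down so that finitely many members pass through a general point. It then has a \emph{chain quotient} $h\colon V\dashrightarrow Z$; see \cite[Proposition 1.8 and Remark 1.11]{CaP}. The very general fiber $W$ is irreducible. Two very general points of $W$ are joined by a chain of $\ell$ members, for a fixed $\ell$, in which each link is a general member with two general points.

\begin{lemm}\label{chain}
If the members $G$ of the family have ratio $\theta$, then so does $W$.
\end{lemm}

\begin{proof}
Let $I_m(x)\subset H^0(W,kP_t)$ be the space of sections of order $\ge m$ at $x$, and let $b=\lfloor kw(P_t|_G)\rfloor$. We claim that $I_m(x)\subset I_{m-b}(y)$ for a general link from $x$ to $y$.

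The spaces $I_m(x)$ form a vector bundle on an open set. Let $s(x,\cdot)$ be a local section of it. For $|a|<m-b$, the derivative $\partial_x^as(x,\cdot)$ has order $>b$ at $x$, so it vanishes on the members through $x$. Thus these derivatives vanish on the locus $R\subset W\times W$ of linked pairs. Since $R$ is generically submersive over the second factor, $s$ has order $\ge m-b$ along $R$. This proves the claim.

It follows that $I_{\ell b+1}(x)=0$. So $w(P_t|_W)\le\ell\, w(P_t|_G)$, and \eqref{crit} applies.
\end{proof}

Call a normal variety $V$ \emph{tame} (for $N$) if for every ample $\QQ$-divisor $A'$ there are a number $c$ and an effective $\RR$-divisor $\Theta$ such that $K_V+\Theta$ is $\RR$-Cartier and
$$K_V+\Theta\equiv cN+A'.$$
This holds when $N$ is a positive multiple of an adjoint divisor on $V$. It is preserved by products.

\begin{lemm}\label{tame}
If $V$ is tame and $\theta>0$, then the normalization of a covering subvariety $\Gamma$ of ratio $\theta$ is tame.
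\end{lemm}

\begin{proof}
Take $A$ ample. Let $n=\dim\Gamma$ and $q=\dim V-n$; we may assume $q\ge1$. Fix a very general $x\in\Gamma$. For fixed $t$ and large divisible $k$, the divisor $kP_t$ generates $m$-jets at $x$, where $m=\lfloor kt^\beta/(2\dim V)\rfloor$. Put $j=\lfloor\eta m\rfloor$, where $0<\eta<1/2$ will be chosen independently of $t$.

Let $U\subset H^0(V,kP_t)$ be the space of sections of order $\ge j$ along $\Gamma$. Pull back to a resolution of the cut-down family. There a model $\tilde\Gamma$ of $\Gamma$ is a fiber, so it has trivial normal bundle. This gives
$$\operatorname{codim}U\le j^q\,h^0(\tilde\Gamma,kP_t)\le Cj^qm^n,$$
with $C$ independent of $t$.

Suppose that all sections in $U$ have order $\ge j/q$ along some $(n+1)$-dimensional subvariety $W\supset\Gamma$. Choose coordinates $(y,u)\in\CC^{q-1}\times\CC^{n+1}$ at $x$ such that the tangent cone of $W$ dominates the $u$-space. No non-zero polynomial of degree $\le m$, and of degree $<j/q$ in $y$, is the $m$-jet of a section in $U$. Indeed, a suitable $y$-derivative of its initial form would be a non-zero polynomial in $u$ vanishing on that cone. Hence $\operatorname{codim}U\ge c'j^{q-1}m^{n+1}$, with $c'>0$ depending only on $\dim V$. For small $\eta$ this is a contradiction.

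So the base ideal of $U$ has order $\ge j$ along $\Gamma$, and order $<j/q$ along every larger subvariety. Its log canonical threshold $\lambda$ at the generic point of $\Gamma$ is therefore at most $q/j$, and is computed by a divisor with center $\Gamma$. Averaging general members of $U$ gives $\Theta'\sim_\QQ\lambda kP_t$ with lc center $\Gamma$. Moreover $\lambda kt=O(t^\theta)$.

Choose $\Theta\ge0$ with $K_V+\Theta\equiv cN+tA$. As $\Gamma$ is very general, it does not lie in the support of $\Theta$. Apply (F7) to $\Theta+\Theta'$, and note that the trace of a nef divisor plus an ample divisor is equivalent to an effective one. The coefficient $t+\lambda kt$ of $A$ can be made arbitrarily small, so $\Gamma^\nu$ is tame.
\end{proof}

Call $(G,N)$ \emph{stable} if $0<\theta(G)<1$ and every proper covering subvariety of $G$ has larger ratio. This is invariant under generically finite maps.

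\begin{prop}\label{key}
Let $g\colon\cX\to Z_0$ be a fiber space with $\cX$ normal and $\QQ$-factorial, $Z_0$ smooth, and very general fiber $G$. Let $N,A$ be nef Cartier divisors on $\cX$ such that $(G,N)$ is stable. Assume that there is a birational morphism $G\to G_0$ under which $N$ and $A$ descend, with $G_0$ tame and $A$ ample on $G_0$.

Let $\alpha\in N^1(\cX)_\RR$ be a limit of pseudo-effective rational classes, each of which is $\preceq$ a multiple of $N$. If $\alpha|_G\not\equiv0$, then $\alpha\succeq sE$ for some prime divisor $E$ and some $s>0$.
\end{prop}

\subsection{The induction}
We prove Theorem \ref{cone}. For a $\QQ$-factorial variety $X$ birational over $X_0$, let $\cV(X,N)\subset N^1(X)_\RR$ be the span of the rational classes $D$ with $\pm D\preceq CN$ for some $C$. Let $\Phi$ be the cone of pseudo-effective classes in $\cV(X,N)$.

\medskip
\noindent\textbf{Claim.} \emph{Every class in $\Phi$ is a limit of effective classes in $\cV(X,N)$.}
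\medskip

The Claim implies the theorem. Indeed, the effective classes then form a dense convex subcone of $\Phi$, which contains the interior of $\Phi$ in $\cV(X,N)$. A rational class $D\asymp N$ lies in this interior. A rational class represented by an effective $\RR$-divisor is also represented by an effective $\QQ$-divisor.

We prove the Claim by induction on the dimension. It is clear if $N$ is big, so assume that $\theta<1$. We may replace $X$ by any $\QQ$-factorial variety birational over it. When quoting the statements above, we scale $N$ to be Cartier. It suffices to treat a class $\alpha$ spanning an extremal ray of $\Phi$.

\medskip
\noindent\emph{Step 1. Reduction to $\alpha|_G\equiv0$.}
If $\theta=0$, let $G$ be a covering subvariety of ratio $0$ and of maximal dimension. Then $\alpha|_G\equiv0$, because $\pm\alpha\preceq CN$.

If $\theta>0$, let $G$ be a covering subvariety of ratio $\theta$ and of minimal dimension. It is stable. By Lemma \ref{tame}, the normalization $G_0$ of its image in $X_0$ is tame. Cut down the family so that its total space is generically finite over $X$. Take an equivariant smooth model of the Galois closure that dominates this total space. Its quotients give a finite morphism $p\colon\cX\to X_1$ of $\QQ$-factorial varieties, where $X_1$ is birational over $X$ and $\cX$ is birational over the total space. We replace $X$ by $X_1$ before choosing $\alpha$.

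Since $N$ is interior to $\Phi$, the class $\alpha$ is a limit of rational points of $\Phi$. If $\alpha|_G\not\equiv0$, Proposition \ref{key} gives $p^*\alpha\succeq sE$, so $(\deg p)\alpha\succeq s\,p_*E$. Then $p_*E\in\Phi$, and by extremality $\alpha$ is a multiple of $p_*E$. We may therefore assume $\alpha|_G\equiv0$.

\medskip
\noindent\emph{Step 2. Descent of $\alpha$.}
Let $h$ be the chain quotient of the family, and let $e\geq 1$ be the dimension of its fiber $W$. By flattening, we may represent $h$ by a flat morphism $X_2\to Z$, with $Z$ smooth and $X_2$ birational over $X$. Let $X_3$ be a sufficiently high model of $X_2$. Let $T$ be a closed positive current on $X_3$ in the class $\alpha$.

The current $T$ restricts to zero on almost every $G$. Being positive and closed, it is annihilated by the vector fields tangent to the family and by their brackets. Hence it is annihilated by the $h$-vertical vectors on a Zariski open set $U$; see \cite[Corollary 2.1]{CaP}.

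Over the locus $Z^\circ$ where $X_3\to Z$ is smooth, the closed current $\mathbf 1_UT$ is therefore the pull-back of a closed positive current. The latter is proportional to $h_*(\mathbf 1_UT\wedge\omega^e)$, for a K\"ahler form $\omega$. It thus extends by zero to a closed positive current $S$ on $Z$. By the support theorem, $T-h^*S$ is an $\RR$-divisor $E$.

The divisor $E$ is effective over $Z^\circ$. It is also effective along divisors that dominate a divisor of $Z\setminus Z^\circ$, because $S$ has zero generic Lelong number along the latter. The remaining components are exceptional over the normalization of $X_2$, and $E$ is numerically trivial over $X_2$. By the negativity lemma, $E\ge0$. So
$$\alpha\equiv h^*\alpha_Z+E,\qquad \alpha_Z\in N^1(Z)_\RR\text{ pseudo-effective}.$$
Every component of $E$ lies in $\cV(X_3,N)$, and hence so does $h^*\alpha_Z$. If $Z$ is a point, we are done.

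\medskip
\noindent\emph{Step 3. An adjoint divisor on $Z$.}
By Lemma \ref{chain} and \eqref{crit}, Lemma \ref{quot} applies to $X_2\to Z$ and gives a nef divisor $N'$. The subspace $(h^*)^{-1}\cV(X_3,N)$ is rational. By the last assertion of Lemma \ref{quot}, it lies in $\cV(Z,N')$. Thus $\alpha_Z\in\cV(Z,N')$.

Suppose that $N'\cdot C=0$ for a covering curve $C$. By the definition of $N'$, the component of $h^{-1}(C)$ dominating $C$ has dimension $e+1$, and $N$ has numerical dimension at most $\theta e$ on it. If $\theta>0$, this contradicts the minimality of $\theta$. If $\theta=0$, it contradicts the maximality of $\dim G$.

By (F6), $K_Z+cN'$ is therefore pseudo-effective for some $c>0$. Let $N''$ be the nef divisor that (F8) attaches to the adjoint divisor $K_Z+(c+1)N'$. It lives on a model $Z'$ of $Z$, and we may assume that $X_3$ maps to $Z'$. By (F1), $N'\preceq N''$.

Since $N$ is adjoint, we can write $K_{X_3}+\Delta_3+M_3=N+E_3$. Here $(X_3,\Delta_3)$ is log smooth and lc, $M_3$ is nef, and $E_3\ge0$ is exceptional over $X_0$. By (F5), $h^*K_Z\preceq N+E_3$. Hence $h^*N''\preceq CN+E_3$, and (F1) gives $h^*N''\preceq CN$.

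By induction, $\alpha_Z$ is a limit of effective classes in $\cV(Z',N'')$. These pull back into $\cV(X_3,N)$. Adding $E$ and pushing forward to $X$ proves the Claim. \qed

\subsection{Conclusion}
Let $L$ be a pseudo-effective adjoint divisor on a smooth variety $X$, and write $L=N+E$ as in (F8). Let $D$ be a nef divisor on a model of $X$, with $D\preceq m_0L$. By (F1), $D\preceq m_0N$, so $mN-D\asymp N$ for $m>m_0$. Theorem \ref{cone} now shows that
\begin{equation}\label{star}
mL-D\text{ is num-effective for }m>m_0,\quad\text{and hence}\quad\knum(L)\ge\kappa(D).
\end{equation}
Taking $D=f^*H$ proves Theorem \ref{main}(1). Taking $D$ to be the moving part of a linear system proves Corollary \ref{CP}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $k=\knum(L|_F)$. By (1) we have $k\geq 0$, and easy addition gives $\knum(L)\le k+\dim Y$.

On the geometric generic fiber, consider the rational functions $\varphi$ such that $\varphi^*\cO_{\PP^1}(1)$ is $\preceq$ a multiple of $L$. They form a Galois-stable field of transcendence degree at least $k$. So this field contains $\varphi_1,\dots,\varphi_k\in\CC(X)$ that are algebraically independent over $\CC(Y)$. The semiample divisor $D=f^*H+\sum\varphi_i^*\cO(1)$ has $\kappa(D)=k+\dim Y$. By \eqref{star}, it suffices to show that $D\preceq CL$.

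Let $L_0$ be the adjoint divisor of a minimal model over $Y$. By the cone theorem \cite{HaL}, $L_0+cf^*H$ is nef for large $c$. Put $N=L_0+(c+1)f^*H$. Then $N\preceq CL$, and $D|_F\preceq CN|_F$ by (F1). By (F2), it is now enough to check that
$$\nu(P)=\nu(P|_F)+\dim Y\quad\text{whenever $P-f^*H$ is nef},$$
and to apply this to $N$ and $N+D$.

The inequality $\ge$ is clear. For the other, let $S$ be the pull-back of a general very ample divisor on $Y$, and let $j=\nu(P|_S)+1$. By induction on $\dim Y$, we need only show $\nu(P)\le j$. We may assume $j<d=\dim X$. Let $A$ be ample. The Hodge index theorem for the form $\langle x,y\rangle=x\cdot y\cdot P^{j-1}A^{d-j-1}$ gives
$$\langle P,P\rangle\langle S,A\rangle\le2\langle P,S\rangle\langle P,A\rangle=0.$$
Since $\langle S,A\rangle>0$, we get $\langle P,P\rangle=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Take a rational $m'$ with $m_0<m'<m$. By (1), there is $P\equiv0$ with $\kappa(m'L-f^*H+P)\ge0$. The hypothesis gives $P|_F\sim_\QQ0$, so $P\sim_\QQ f^*P_Y$ with $P_Y\equiv0$. Then $mL-f^*H$ is $\QQ$-linearly equivalent to $\frac m{m'}(m'L-f^*H+P)$ plus the pull-back of an ample divisor. Hence $\kappa(mL-f^*H)\geq0$. The formula for $\kappa(L)$ follows from \cite[Proposition 1.14]{Mor}.
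\end{proof}

\section{Jet estimates}\label{jets}

This section proves Proposition \ref{key}. For a divisor $D$ on $G$, we write $D_1,D_2$ for its two pull-backs to $G\times G$.

\subsection{Jets along the diagonal}\label{bundle}
Let $(G,\Sigma)$ be log smooth of dimension $n$, with $\Sigma$ reduced. Let $Q$ and $\Lambda$ be divisors such that $Q/2\pm\Lambda$ are ample and $\Lambda$ has integral coefficients outside $\Sigma$. Put $\bar Q=Q_1+Q_2$ and $\bar\Lambda=\Lambda_1-\Lambda_2$.

Choose $e$ with $e\Lambda$ integral. Let $\cP\to G\times G$ be the normalization of $\PP(\cO\oplus\cO(e\bar\Lambda))$ in the field obtained by adjoining an $e$-th root $z$ of the fiber coordinate. It carries disjoint effective $\QQ$-Cartier divisors $S_0,S_\infty$ with
$$\dv(z)=S_0-S_\infty+\bar\Lambda.$$
Away from $\Sigma_1+\Sigma_2$, it is a $\PP^1$-bundle with sections $S_0,S_\infty$. Put $\cQ=\bar Q+S_0+S_\infty$. Then $\cQ-\bar Q/2$ is ample, and for divisible $k$,
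$$H^0(\cP,k\cQ)=\bigoplus_{|j|\le k}H^0(G,\lfloor kQ+j\Lambda\rfloor)\otimes H^0(G,\lfloor kQ-j\Lambda\rfloor)\,z^j.$$

\begin{lemm}\label{diag}
Let $0<\epsilon<\sesh(\cQ)$ be rational, with $Q+\epsilon(K_G+\Sigma)$ pseudo-effective. Put $Q^\sharp=3Q+\epsilon(K_G+\Sigma)$. Then $\epsilon\le C_n\,w(Q^\sharp)$, where $C_n$ depends only on $n$.
\end{lemm}

\begin{proof}
Let $k$ be large and divisible, and put $m=\epsilon k$.

\emph{Step 1.} We show that for $i\le2m$,
\begin{equation}\label{sym}
h^0\big(G,\Sym^i\Omega^1_G(\log\Sigma)\otimes\cO(2kQ)\big)\le C_n\,m^{n-1}k^n\vol(Q^\sharp).
\end{equation}
By \cite{BCHM}, the big divisor $K_G+\Sigma+3Q/\epsilon$ has a canonical model. For \eqref{sym} we may pass to a log resolution dominating it, and add the exceptional divisors to $\Sigma$. Then $Q^\sharp=Q^++E$ with $Q^+$ nef, $(Q^+)^n=\vol(Q^\sharp)$ and $E\cdot(Q^+)^{n-1}=0$.

Take an ample $B$ close to $Q^+$. Symmetric powers multiply maximal slopes in characteristic zero. So by (F4), the maximal $B$-slope of the bundle in \eqref{sym} is at most $2k\,Q^\sharp\cdot B^{n-1}\le3kB^n$.

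By the Mehta--Ramanathan theorem applied to $\Omega^1_G(\log\Sigma)$, there are an integer $d$ and a complete intersection curve of members of $|dB|$, both independent of $k$, on which the slopes are at most $3kd^{n-1}B^n$. Filter by the powers of the ideal of this curve, whose conormal bundle is $\cO(-dB)^{\oplus(n-1)}$. Then $h^0$ is at most the rank times
$$(3k/d+1)^{n-1}(3kd^{n-1}B^n+1).$$
This proves \eqref{sym}.

\emph{Step 2.} We count the conditions for a section $s(x,y,z)$ of $k\cQ$ to have order $\ge2m$ along $\{x=y,\ z=1\}$. Put
$$c_{a,l}(y)=\big(\partial_x^a(z\partial_z)^ls\big)(y,y,1).$$
Order the pairs $(|a|,l)$ first by $|a|+l$ and then by $|a|$. The first non-vanishing group of coefficients is a section of the bundle in \eqref{sym}, with $i=|a|$. Indeed, off $\Sigma$, trivializing $\Lambda$ changes $\partial_x$ by a multiple of $z\partial_z$, which only adds earlier terms. Along a component $\{x_1=0\}$ of $\Sigma$, the contributions of $\pm j\Lambda$ cancel, and differentiating adds a pole of order at most $a_1$.

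The number of conditions is therefore at most
$$\rho'=4C_n\,m^{n+1}k^n\vol(Q^\sharp).$$

\emph{Step 3.} The divisor $k\cQ$ generates $m$-jets at a general point. Put $\rho=\binom{m+2n+1}{2n+1}$. If $\rho'>\rho/2$, then $\epsilon^n$ is at most a constant times $\vol(Q^\sharp)$, and \eqref{width} finishes the proof. So assume $\rho'\le\rho/2$.

Choose $\rho$ sections $u_i(x)v_i(y)z^{j_i}$ whose $m$-jets at a general point form a basis. Their Wronskian with respect to $\partial_x,\partial_y,z\partial_z$ has the form $z^J\Psi(x,y)$, with $\Psi\neq0$ and $J=\sum j_i$. In each term of the determinant, each variable is differentiated $b=\rho m/(2n+2)$ times.

For very general $y$, the function $\Psi(\cdot,y)$ thus defines a non-zero section of
$$\rho kQ+J\Lambda+b(K_G+\Sigma)\preceq\rho k\,Q^\sharp.$$
Off $\Sigma$ this is the usual transformation rule for the determinant of a jet bundle. Along $\Sigma$ it follows by counting poles in each term.

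After a constant change of basis, at least $\rho/2$ of the sections have order $\ge2m$ at $(y,y,1)$. So $\Psi(\cdot,y)$ has order $\ge\rho m/2$ at $y$. This gives $\epsilon\le2w(Q^\sharp)$.
\end{proof}

\subsection{Null divisors and correspondences}
From now on, $G,G_0,N,A$ are as in Proposition \ref{key}. Put
$$n=\dim G,\quad\nu=\nu(N|_G),\quad\theta=\nu/n,\quad\beta=1-\theta,\quad\gamma=N^\nu A^{n-1-\nu}.$$
Then $N\cdot\gamma=0$, and tameness gives $K\cdot\gamma\le0$ for the canonical class $K$ of $G$ or of any model. A prime divisor $E$ is \emph{null} if $E\cdot\gamma=0$. Otherwise $E\cdot\gamma\ge1$. On $G\times G$, ratios are taken with respect to $N_1+N_2$.

\begin{lemm}\label{null}
\begin{enumerate}
\item No covering divisor of $G$ is null, and $G$ has finitely many null divisors.
\item The minimal ratio on $G\times G$ is $\theta$. A covering subvariety of ratio $\theta$ is $G\times G$, or a fiber of a projection, or a \emph{correspondence}, meaning that it is generically finite and surjective over both factors.
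\end{enumerate}
\end{lemm}

\begin{proof}
(1) By stability, a covering divisor $E$ has $\nu(N|_E)>\theta(n-1)>\nu-1$. So it is not null.

Suppose that there are infinitely many null divisors. Homological relations among them give $n+1$ linearly independent logarithmic one-forms on a model, with poles on a null SNC divisor $\Sigma$. These generate a subsheaf $\cF$ of rank at most $n$, so $h^0(\det\cF)\ge2$. By (F4) and (F6), $c_1(\cF)\cdot\gamma\le(K+\Sigma+2nN)\cdot\gamma\le0$. This produces a null covering divisor, a contradiction.

(2) Let $\Gamma'$ be the first projection of a covering subvariety $\Gamma$, and let $\Gamma''\subset G$ be a component of a very general fiber of $\Gamma\to\Gamma'$. The numerical dimension on $\Gamma$ is at least $\nu(N|_{\Gamma'})+\nu(N|_{\Gamma''})$. So $\theta(\Gamma)\ge\theta$, and equality forces each of $\Gamma',\Gamma''$ to be a point or $G$. The same holds for the second projection.
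\end{proof}

Part (2) uses only stability, so it also holds for generically finite covers of $G$.

Fix an ample Cartier divisor $A^+$ on $\cX$ with $A^+-A$ ample. For a divisor $D$ on a model of $G$, put $\deg D=D\cdot(A^+)^{n-1}$. For an ample $Q$ on a model, let $\tau(Q)$ be the largest $s$ such that $Q\succeq sE$ for the strict transform $E$ of some null divisor of $G$. We put $\tau(Q)=0$ if there is no null divisor.

\begin{lemm}\label{group}
For every $R$ there is $C$ with the following property. Let $Q$ be ample on a model of $G$. If a covering correspondence $\Gamma$ of ratio $\theta$ satisfies $(Q_1+Q_2)^n\cdot\Gamma\le R\,Q^n$, then
$$\deg Q\le C\big(\tau(Q)+Q\cdot\gamma\big).$$
\end{lemm}

\begin{proof}
\emph{Step 1. Birational maps.}
Fix a model $\tilde G$ of $G$, independent of $Q$. Take a model $\tilde\Gamma$ of $\Gamma$ with projections $p_i\colon\tilde\Gamma\to\tilde G$. Both have degree at most $R$. Put $\gamma_\Gamma=(N_1+N_2)^\nu(A_1+A_2)^{n-1-\nu}$. Lemma \ref{tame}, applied to $G_0\times G_0$, gives $K_{\tilde\Gamma}\cdot\gamma_\Gamma\le0$. The ramification divisor $R_i$ of $p_i$ satisfies
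$$K_{\tilde\Gamma}+2nN_i=p_i^*(K_{\tilde G}+2nN)+R_i.$$
Since $N_i\cdot\gamma_\Gamma=0$, (F6) gives $R_i\cdot\gamma_\Gamma=0$. So $p_i$ is branched only along null divisors.

The complement of the null divisors in $\tilde G$ has finitely generated fundamental group. Hence, birationally, $p_1$ and $p_2$ belong to a finite list of covers of $G$ depending only on $R$. Each very general $\Gamma$ is then the birational image of the graph of a birational map between two covers in the list.

Such graphs form countably many families. We thus obtain two covers $G_1,G_2$ and an irreducible family of birational maps $\phi_s\colon G_1\dashrightarrow G_2$ that accounts for the general $\Gamma$. Their graphs cover $G_1\times G_2$. By (F2), for very general $s$,
$$\phi_s^*N\asymp N,\qquad R^{-1}Q\preceq\phi_s^*Q\preceq RQ.$$

\emph{Step 2. A group.}
Call an irreducible family of birational self-maps of $G_1$ \emph{admissible} if its graphs cover $G_1\times G_1$ and its very general member $\psi$ satisfies $\psi^*N\asymp N$. These graphs have ratio $\theta$. By Lemma \ref{rigid}, an admissible family has dimension exactly $n$. We identify families with the same closure in the Chow variety.

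The family $T=\{\phi_{s'}^{-1}\phi_s\}$ is admissible. Fixing a very general $s$, or a very general $s'$, gives a subfamily of the same dimension. Hence $T\circ T=T=T^{-1}$. By Weil's theorem \cite{Wei}, $T$ is birational to a connected algebraic group $\bG$ of dimension $n$, acting birationally on $G_1$ with a dense orbit. Each $\psi\in\bG$ is a product of two very general elements, so
\begin{equation}\label{inv}
\psi^*N\asymp N,\qquad\psi^*Q\preceq R^4Q.
\end{equation}

If $\bG'$ is another admissible group on $G_1$, then $\bG\circ\bG'$ is admissible. So $\psi\bG'=\bG\psi'$ for very general $\psi\in\bG$ and $\psi'\in\bG'$, which gives $\bG'=\bG$. Thus only finitely many groups occur as $Q$ varies, and our constants may depend on $\bG$.

We pull everything back by a fixed dominant orbit map $\bG\dashrightarrow G_1$. Then \eqref{inv} holds for the left translations of $\bG$.

\emph{Step 3. The group is commutative.}
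The fibers of the map $\bG\times\bG\to\bG$, $(x,y)\mapsto yx^{-1}$, are graphs of left translations, so they have ratio $\theta$. After flattening, \eqref{crit} and Lemma \ref{quot} give a nef $N'$ on a projective variety birational to $\bG$. It satisfies $\nu(N')\ge\nu$, and its pull-back is $\preceq C(N_1+N_2)$.

Restrict to $\{x\}\times\bG$ for very general $x$. The pull-back of $N'$ by $y\mapsto yx^{-1}$ is then $\preceq CN$, and so is $\asymp N$ by (F2). It follows that all right translations preserve $N$ up to $\asymp$. By Lemma \ref{rigid}, the two-sided translations form a family of dimension $n$. This dimension equals $2n$ minus that of the center, so $\bG$ is commutative.

\emph{Step 4. The estimate.}
By Chevalley's theorem, there is a quotient $a\colon\bG\to\mathbf A$ onto an abelian variety whose kernel $\mathbf L$ is a product of copies of $\mathbb G_a$ and $\mathbb G_m$. Let $\bar\bG\to\mathbf A$ be the associated equivariant compactification, with fiber a product of projective lines. Let $\mu\colon\tilde\bG\to\bar\bG$ be a model that maps to the model carrying $Q$, and let $E_j$ be the $\mu$-exceptional divisors.

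Let $D$ be the pull-back of a general member of a very ample system $|kQ|$, and let $\bar D=\mu_*D$. Put $c_j=\min_{\psi\in\bG}\ord_{E_j}(\psi^*\bar D)$. The divisor $D^*=\mu^*\bar D-\sum c_jE_j$ satisfies $D^*\geq D$. It is numerically equivalent to the strict transform of $\psi^*\bar D$ for general $\psi$. By \eqref{inv}, $kQ\preceq D^*\preceq kR^4Q$.

By Borel's fixed point theorem, the closure of the $\bG$-orbit of $\bar D$ in the space of divisors contains an $\mathbf L$-invariant divisor. It is the sum of a boundary divisor and $a^*\Theta$, with $\Theta\ge0$ on $\mathbf A$. After a translation, $\Theta$ contains none of the $a(E_j)$. By semicontinuity, the invariant divisor has order $\ge c_j$ along $E_j$. Therefore
$$kQ\preceq a^*\Theta+D'\preceq kR^4Q,$$
where $D'\ge0$ and no component of $D'$ is the strict transform of a divisor of $\bG$.

The components of $D'$ that are not exceptional over $G$ lie in a finite list independent of $Q$. Consider one of them, and push the inequality forward to the model carrying $Q$. Its coefficient is at most $Ck\,\tau(Q)$ if its image is null, and at most $Ck\,Q\cdot\gamma$ otherwise.

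It remains to show that $\deg a^*\Theta\le C\,a^*\Theta\cdot\gamma$. The pairing $(\xi,\xi')\mapsto a^*\xi\cdot a^*\xi'\cdot\gamma$ on $H^1(\mathbf A,\QQ)$ induces a semipositive hermitian form on $H^{1,0}(\mathbf A)$. Its kernel is a sub-Hodge structure, so it is the first cohomology of a quotient $\mathbf A'$. An ample divisor on a non-zero $\mathbf A'$ would give a null covering divisor of $G$. So the form is definite. Hence $\gamma$ is positive on all non-zero nef classes of $\mathbf A$, and the inequality follows by compactness.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
The null divisors of the geometric generic fiber form a finite Galois-stable set. So they are cut out by finitely many horizontal prime divisors $E_1,\dots,E_l$ of $\cX$. For a pseudo-effective class $D$ on $\cX$, let $\sigma(D)$ be the largest $s$ such that $D\succeq sE_i$ for some $i$, with $\sigma=0$ if $l=0$. This function is homogeneous, monotone and upper semicontinuous.

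It is therefore enough to find a constant $C$ such that
\begin{equation}\label{goal}
\deg(L|_G)\le C\,\sigma(L)
\end{equation}
for every pseudo-effective Cartier divisor $L$ on $\cX$ with $L|_G\cdot\gamma=0$.

We use rational parameters $0<t\ll\delta\le1$. Constants denoted by $C$ do not depend on $L,\delta,t$. Those implied by $O(\cdot)$ may depend on $L$ and $\delta$. Only countably many choices are made on $\cX$, and we take $G$ very general with respect to all of them. Intersection numbers and widths are computed on the fiber.

\medskip
\noindent\emph{Step 1. The scale.}
Let $H_0$ be $2\dim\cX$ times an ample Cartier divisor on $Z_0$, chosen so that $K_{Z_0}+H_0$ is ample. Put
$$\hat N=K_\cX+(2n+1)N+g^*H_0,\qquad B_0=L+\delta\hat N,\qquad B=B_0+tA^+.$$
By (F5) and (F6), $\hat N\succeq N$. By tameness, $B_0\cdot\gamma=0$.

Let $\cN$ be the set of nef divisors $Q'\preceq B$ on models of $\cX$, and let $v=\sup_{Q'\in\cN}Q'^n$. Since $\delta N+tA\in\cN$, we have $v>0$. Moreover $B\cdot P_t^{n-1}=O(t^{\beta n})$, so the Khovanskii--Teissier inequality gives
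\begin{equation}\label{small}
v=O(t^{\beta n}).
\end{equation}

\medskip
\noindent\emph{Step 2. The divisors $Q$ and $\Lambda$.}
Let $\Sigma_0$ be the reduced support of the negative parts in the divisorial Zariski decompositions of $B_0$ and $B_0+L$. It does not depend on $t$, and it is $\preceq$ a multiple of $B_0$. In particular, its components on $G$ are null.

Since $tA^+$ is ample, there are effective divisors $F_\pm\preceq2B_0$, supported on $\Sigma_0$, such that suitable multiples of $B-F_-$ and $B+L-F_+$ have no fixed component. On a model, these two divisors are the traces of semiample divisors $Q_-\preceq B$ and $Q_+\preceq2B$. Pick $Q_0\in\cN$ with $Q_0^n\ge v/2$.

Take a model $\cX'$ carrying all three, on which the strict transform of $\Sigma_0$ and the exceptional divisors form an SNC divisor $\Sigma$. Let $G'$ be its fiber. Pick an ample $A'\in\cN$ on $\cX'$, and put
$$\Lambda=Q_+-Q_-,\qquad Q=2(Q_++Q_-)+Q_0+(\delta N+tA)+A'.$$
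Then $Q/2\pm\Lambda$ are ample, $Q\preceq9B$, and $Q^n\ge v/2$. The trace of $\Lambda$ is $L-F_++F_-$, so $\Lambda$ is integral outside $\Sigma$. We form $(\cP,\cQ)$ over $G'\times G'$ as in \S\ref{bundle}.

\medskip
\noindent\emph{Step 3. The Seshadri constant of $\cQ$.}
By stability, \eqref{int} and \eqref{small}, for small $t$ every proper covering subvariety $\Gamma\subset G'$ of dimension $d$ has $Q^d\cdot\Gamma\ge v^{d/n}$. For $Q'\in\cN$ we also have $v/2\le(Q+Q')^n\le10^nv$. So (F3) and \eqref{width} give
\begin{equation}\label{w}
w(Q+Q')\le Cv^{1/n}\qquad\text{for all }Q'\in\cN.
\end{equation}

Let $C_0$ be a large constant, and pick a rational $\epsilon\in[C_0v^{1/n},2C_0v^{1/n}]$. It tends to zero with $t$. So for small $t$,
$$\epsilon(K_\cX+\Sigma_0+g^*H_0)\preceq B_0,\qquad2n\epsilon\le\delta.$$
By the second inequality and (F6), $Q+\epsilon(K_{\cX'}+\Sigma)$ is pseudo-effective on $G'$.

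Put $Q^\sharp=3Q+\epsilon(K_{\cX'}+\Sigma)$. As $Q$ is ample, $Q^\sharp/\epsilon$ is equivalent to the log canonical divisor of a klt pair. It is big over $Z_0$, so it has a canonical model over $Z_0$ by \cite{BCHM}. On that model, $Q^\sharp+\epsilon g^*H_0$ becomes a nef divisor $Q^+$, by the bound on the lengths of extremal rays. The trace of $Q^+$ on $\cX$ is $\preceq28B$. So $Q^+/28\in\cN$ by (F1).

By \eqref{w}, $w(Q^\sharp)=w(Q^+)\le Cv^{1/n}$, where $C$ does not depend on $C_0$. Choose $C_0>C_nC$. Then Lemma \ref{diag} shows that
$$\sesh(\cQ)\le\epsilon\le2C_0v^{1/n}.$$

\medskip
\noindent\emph{Step 4. A subvariety of small volume.}
By (F3), there is a covering subvariety $\Gamma\subset\cP$, of some dimension $d$, with
$$\cQ^d\cdot\Gamma\le Cv^{d/n}=O(t^{\beta d}).$$
Let $\bar\Gamma$ be its image in $G'\times G'$. Suppose that $\Gamma$ is a union of fibers of $\cP$. Then \eqref{int} and Lemma \ref{null}(2) give
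$$\cQ^d\cdot\Gamma\ge2^{2-d}\bar Q^{d-1}\cdot\bar\Gamma\ge2^{2-d}(\delta t^\beta)^{d-1},$$
which is impossible for small $t$.

So $\Gamma\to\bar\Gamma$ is generically finite, of some degree $r$. Let $D_0,D_\infty$ be the push-forwards of $S_0\cdot\Gamma$ and $S_\infty\cdot\Gamma$. Then
\begin{equation}\label{deg}
r\,\bar Q^d\cdot\bar\Gamma+\bar Q^{d-1}\cdot(D_0+D_\infty)=\cQ\cdot\bar Q^{d-1}\cdot\Gamma\le Cv^{d/n}.
\end{equation}
For small $t$, \eqref{int} forces $\theta(\bar\Gamma)=\theta$. We claim that
\begin{equation}\label{lam}
\deg\Lambda\le C\big(\tau(Q)+Q\cdot\gamma\big).
\end{equation}
If $\bar\Gamma$ is a correspondence, this follows from \eqref{deg} and Lemma \ref{group}, since $\Lambda\preceq Q$.

Otherwise, by Lemma \ref{null}(2), $\bar\Gamma$ is a fiber of a projection or all of $G'\times G'$. In the latter case we restrict $D_0$ and $D_\infty$ to a general fiber. Take the norm of $z|_\Gamma$, and cancel the common part of $D_0$ and $D_\infty$. We obtain effective divisors $D_\pm$ on $G'$, without common component and integral outside $\Sigma$, such that
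$$D_+-D_-\sim_\QQ r\Lambda,\qquad (rQ+D_+)\cdot Q^{n-1}\le CQ^n.$$
Since $rQ+D_+\sim_\QQ r(Q+\Lambda)+D_-$, a multiple of $rQ+D_+$ has no fixed component. Applying (F2) to its moving part on a model gives $D_+\preceq CQ$.

Now $Q\cdot\gamma\le9B\cdot\gamma=O(t)$, so $D_+\cdot\gamma<1$ for small $t$. A non-null component of $D_+$ would lie outside $\Sigma$, and would contribute at least $1$. Hence all components of $D_+$ are null. Those that are not exceptional over $G$ have coefficient at most $C\tau(Q)$. Thus $\deg\Lambda\le\deg D_+\le C\tau(Q)$, which proves \eqref{lam}.

\medskip
\noindent\emph{Step 5. From the fiber to the total space.}
Suppose that $Q|_{G'}\succeq sE'$ with $s>0$, where $E'$ is the strict transform of a component of $E_i\cap G$. For large divisible $k$, choose global sections of $kQ$ that restrict to a basis of $H^0(G',kQ)$. For a basis of this space adapted to $\ord_{E'}$, the average order, divided by $k$, tends to
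$$\frac1{Q^n}\int_0^\infty\vol(Q-xE')\,dx\ge\int_0^s(1-x/s)^n\,dx=\frac s{n+1}.$$
Apply Lemma \ref{wronsk} on $\cX$ to the trivial bundle spanned by the global sections, and let $k\to\infty$. With $w=w(Q)$, we get
$$\tau(Q)\le(n+1)\big(\sigma(9B+wA_0)+w\big).$$
By \eqref{small} and \eqref{w}, $w\to0$ as $t\to0$.

Finally, $\deg(L|_G)\le\deg\Lambda+\deg F_+$, and $\deg F_+\le C\sigma(B_0)$. Combine these inequalities with \eqref{lam} and let $t\to0$. By upper semicontinuity,
$$\deg(L|_G)\le C\,\sigma(L+\delta\hat N).$$
Letting $\delta\to0$ gives \eqref{goal}. \qed

\end{document}
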